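\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\numberwithin{equation}{prop}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
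\newcommand{\hdag}{{}^{\dag}}

\begin{document}
\title{Stability of holonomicity without Frobenius structure\\ for almost all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berthelot's strongest conjecture on the stability of holonomicity is false without a Frobenius structure. We prove that, over smooth projective formal schemes of any dimension, it becomes true for every module after a twist by almost any Kummer isocrystal. Nothing is assumed about exponents or ramification. We deduce that almost all Kummer twists of an arbitrary overconvergent isocrystal on a torus have finite-dimensional rigid cohomology, concentrated in the middle degree, and that they are overholonomic when the residue field is finite.
\end{abstract}

\tableofcontents

\section*{Introduction}

The purpose of Berthelot's theory of arithmetic $\D$-modules (see \cite{Be1}, \cite{Be2}) is to provide $p$-adic coefficients whose finiteness survives Grothendieck's operations. The hardest of these operations is the direct image by an open immersion. Let $\X$ be a smooth formal scheme over a complete discrete valuation ring $\V$ of mixed characteristic, let $T$ be a divisor of its special fibre $X$, and let $\E$ be a coherent $\D^\dag_{\X}(\hdag T)_\Q$-module which is holonomic outside $T$. Conjecture \cite[5.3.6.D]{Be2} predicts that $\E$ is a holonomic $\D^\dag_{\X,\Q}$-module, provided that it has a Frobenius structure. Caro proved this for $\X$ projective and $T$ ample, and deduced the stability of holonomicity over quasi-projective varieties \cite{Ca-stab}. His proof uses the overholonomicity of overconvergent $F$-isocrystals \cite{CT}, and through it Kedlaya's semistable reduction theorem.

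Without a Frobenius structure the statement is false (see \cite[2.1.2]{Ca-stab}). Berthelot observed that the Kummer isocrystal $x^\alpha$ on $\mathbb{G}_m$ has infinite-dimensional cohomology for suitable Liouville numbers $\alpha\in\Z_p$. Kedlaya's finiteness theorem for rigid cohomology \cite{Ke2} fails for the same reason. The positive results that we know of therefore assume something about exponents. This is the case for the theorems of Christol and Mebkhout \cite{CM} and of Caro \cite{Ca-curves} on curves, and for the hypergeometric modules of \cite{Mi}. In higher dimension it is the case for log-extendable isocrystals \cite{CT} and for quasi-unipotent modules \cite{Ca-unip}.

We show here that Berthelot's phenomenon is exceptional in every dimension and for every module. Suppose that $\X$ is projective and that $T$ is defined on an open set $\U$ by an equation $f_1\cdots f_r=0$. Let $\E$ be as above, with no Frobenius structure. Our main result (see \ref{main}) is that \emph{for almost all $\alpha\in\Z_p^r$, the twist $\E f_1^{\alpha_1}\cdots f_r^{\alpha_r}$ is a holonomic $\D^\dag_{\U,\Q}$-module, and its direct images with and without support coincide. For $r=1$ the exceptional set has Hausdorff dimension zero.} The divisor may be arbitrarily singular, and $\E$ may have wild ramification and Liouville exponents.

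It follows that \emph{almost every Kummer twist of an arbitrary overconvergent isocrystal on a torus has finite-dimensional rigid cohomology, concentrated in the middle degree} (see \ref{finite}). The same holds on a basis of open sets of any smooth variety. The vanishing is a $p$-adic analogue of a theorem of Gabber and Loeser \cite{GL}. Over a finite field \emph{almost all these twists on a torus are overholonomic} (see \ref{surhol}). They thus satisfy the conclusion of the theorem of Caro and Tsuzuki.

Let us describe the proof. As in \cite{Ca-stab}, Huyghe's theorems let us work with modules over a weakly complete Weyl algebra. We use neither alterations nor local monodromy. Instead we return to Bernstein's method \cite{Bern}, whose use in $p$-adic cohomology was proposed by Mebkhout and Narv\'aez-Macarro \cite{MN}. For meromorphic connections on rigid spaces, Bitoun and Bode \cite{BB} deduce finiteness from a non-Liouville condition on the roots of a $b$-function. Our modules have essential singularities, and no $b$-function is at our disposal. The first chapter proves a substitute (see \ref{BS}). For almost all $\alpha$, a generator $\xi$ of a simple module satisfies equations
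\[
f^{\alpha-j}\xi=P_j\cdot f^{\alpha+j}\xi \qquad (j\gg0),
\]
where the operators $P_j$ grow subexponentially.

By duality, a failure of this estimate gives a linear form whose size on the vectors $f^{\alpha-j}\xi$, viewed as a function of $j$, has a ``peak''. From too many exponents with peaks we build a large matrix with a large determinant, and holonomicity forbids this. The argument bounds the number of bad exponents at a single scale. An induction over scales then bounds it at all scales. The determinant argument is inspired by Laurent's interpolation determinants \cite{La}, and the induction by the multiscale analysis of Fr\"ohlich and Spencer \cite{FS}. The second chapter deduces coherence from the functional equation and gives the applications.

\bigskip
{\bf Notations.}
We write $\pi$ for a uniformizer of $\V$, $k$ for its residue field, assumed perfect of characteristic $p$, and $K$ for its fraction field. Since $K$ is spherically complete, the Hahn--Banach theorem holds over $K$. ``Almost all'' refers to Haar measure. Modules are left modules. We use the notation of \cite{Be2} and \cite{Ca-surhol} for cohomological operations, and we write $\DD_T$ for the dual over $\D^\dag_\X(\hdag T)_\Q$. Let $\X$ be smooth of relative dimension $n$. We shall use the following facts.

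$\bullet$ A coherent $\D^\dag_{\X,\Q}$-module $\E$ is \emph{holonomic} if $\mathcal{E}xt^i(\E,\D^\dag_{\X,\Q})=0$ for $i\ne n$. In that case a coherent model of $\E$ at finite level, extended to a sufficiently large level $m$, has a characteristic variety of dimension $\le n$. Holonomicity is stable under coherent subquotients and extensions, and $\E\mapsto\E^*:=\mathcal{H}^0\DD(\E)$ is an exact duality on holonomic modules. For any coherent $\E$, the module $\E^*$ is holonomic. Biduality gives a map $\E^{**}\to\E$, which is an isomorphism wherever $\E$ is holonomic. See \cite[III]{Vi1} and \cite{Ca-hol}.

$\bullet$ A coherent $\D^\dag_\X(\hdag T)_\Q$-module which vanishes outside $T$ is zero \cite[4.3.12]{Be1}. We call a coherent $\D^\dag_\X(\hdag T)_\Q$-module \emph{holonomic} if it is holonomic outside $T$. The properties of duality just recalled extend to such modules.

$\bullet$ We identify an isocrystal on $X\setminus T$, overconvergent along $T$, with the corresponding $\D^\dag_\X(\hdag T)_\Q$-module $\F$. The functor $\F\otimes_{\OO_\X(\hdag T)_\Q}-$ is exact and preserves coherence, and $\DD_T(\F\otimes\E)\cong\F^\vee\otimes\DD_T(\E)$. This follows from the transposition isomorphism (see \cite{Ca-dual}). In particular this functor preserves holonomicity.

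\section{A Bernstein--Sato equation for holonomic modules without Frobenius structure}

This chapter deals with two explicit rings of differential operators. We first prove an upper and a lower bound for certain determinants. We then compare them in order to count bad exponents, and we obtain the functional equation \ref{BS}.

\subsection{Weakly complete Weyl algebras}

\begin{vide}\label{rings}
Fix $1\le r\le n$. Let $x_1,\dots,x_n$ be the coordinates of the complement of a hyperplane $H$ of $\PP^n$. Put $t=x_1\cdots x_r$, $T=H\cup V(t)$ and
\[
A=\Gamma\big(\widehat{\PP}^n_\V,\D^\dag(\hdag H)_\Q\big),\qquad B=\Gamma\big(\widehat{\PP}^n_\V,\D^\dag(\hdag T)_\Q\big).
\]
The divisors $H$ and $T$ are ample. By \cite{Hu} and \cite{NH}, the rings $A$ and $B$ are therefore coherent, and taking global sections is an equivalence on coherent modules. Under this equivalence the functor $(\hdag T)$ becomes $B\otimes_A-$. We call a module holonomic if the corresponding sheaf is.

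These rings have the following description. A \emph{monomial} is an operator $\mu=x^a\partial^{[l]}$ with $l\in\N^n$, where $a\in\N^n$ for $A$ and $a\in\Z^r\times\N^{n-r}$ for $B$. Write $|a|=\sum|a_i|$ and put
\[
\deg\mu=|a|+2|l|,\qquad \Big\|\sum c_\mu\mu\Big\|_\eps=\sup_\mu|c_\mu|e^{\eps\deg\mu}\quad(\eps\ge0).
\]
Let $R$ be $A$ or $B$. Then $R=\bigcup_{\eps>0}R_\eps$, where $R_\eps$ is the Banach space of series with $\|z\|_\eps<\infty$. Finite sums of monomials are called \emph{polynomial} operators.

Let $R(d)$ be the $\V$-span of the monomials of degree $\le d$. Leibniz's rule gives $R(d)R(d')\subset R(d+d')$, so the norms are submultiplicative. It also gives
\begin{equation}\label{clear}
B(d)\,t^d\subset A((r+1)d),\qquad t^dB(d)\subset A((r+1)d).
\end{equation}
If $S$ is a square matrix over $R$ with $\|S\|_0<1$, then $\|S\|_\eps<1$ for small $\eps$, so $1-S$ is invertible. A linear form on $R$, or on a quotient $R/I$, is called \emph{continuous} if it is bounded on every $R_\eps$ with $\eps>0$.
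\end{vide}

\begin{vide}[Finite level]\label{level}
The monomials of level $m$ are $x^a\partial^{\langle l\rangle}=\lfloor l/p^m\rfloor!\,x^a\partial^{[l]}$. Using them in place of the $\mu$, we define submultiplicative norms $\|\ \|_{m,\eps}$. With $\kappa_m=-p^{-m}\log|p|$ we have
\[
\|z\|_\eps\le\|z\|_{m,\eps}\le\|z\|_{\eps+\kappa_m}.
\]
Let $\widehat R_m$ be the completion of the polynomial operators for $\|\ \|_{m,0}$. It is the ring of sections of $\widehat\D^{(m)}_\Q$ on the complement of $H$ (resp. $T$). It is a noetherian Banach algebra, so its left ideals are closed. It contains $R_\eps$ when $\kappa_m<\eps$.
\end{vide}

\begin{vide}[Kummer twists]\label{twists}
For $\alpha\in\Z_p^r$, completed by zeros to an element of $\Z_p^n$, let $\tau_\alpha$ be the automorphism $z\mapsto x^{-\alpha}zx^\alpha$ of $B$. It fixes functions, and
\[
\tau_\alpha(\partial^{[l]})=\sum_{i\le l}\binom{\alpha}{i}x^{-i}\partial^{[l-i]}.
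\]
It preserves every $B(d)$. If $N$ is a $B$-module, let $Nx^\alpha$ be $N$ with $B$ acting through $\tau_\alpha$. On sheaves, this is the tensor product with the Kummer isocrystal $x^\alpha$. For $s\in\Z_p$ we write $\tau_s=\tau_{(s,\dots,s)}$. Thus $\tau_j(z)=t^{-j}zt^j$ for $j\in\Z$.
\end{vide}

\begin{lemm}\label{sep}
Let $N=B/I$ be a simple module, where $I$ has finitely many generators $G_i$.
\begin{enumerate}
\item Continuous linear forms separate the points of $N$.
\item For every $\delta>0$ there are $\eps,C>0$ such that every $z\in I\cap B_\delta$ can be written $\sum S_iG_i$ with $\|S_i\|_\eps\le C\|z\|_\delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $I$ contains no unit, $\|1-z\|_0\ge1$ for all $z\in I$. By Hahn--Banach, $N$ has a nonzero continuous form. The common kernel of all continuous forms is then a proper submodule, so it is zero.

It follows that $I\cap B_\delta$ is a Banach space. It is the union, over $\eps=1,\frac12,\frac13,\dots$, of the projections of the Banach spaces $\{(z,(S_i))\,:\,z\in B_\delta,\ S_i\in B_\eps,\ z=\sum S_iG_i\}$. By Baire's theorem one of these projections has a non-meagre image. By the open mapping theorem it is surjective and open.
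\end{proof}

\subsection{Two estimates for determinants}

In \ref{division} and \ref{upper}, $N=R/I$ is a holonomic $R$-module and the $G_i$ are finitely many generators of $I$. We begin by expressing that $N$ has the size of a space of functions of $n$ variables.

\begin{lemm}\label{division}
There are constants $0<\rho\le1$ and $C$, an integer $m$, and a set $\Sigma$ of monomials of level $m$, such that $G_i\in R_\rho$ and the following properties hold.
\begin{enumerate}
\item The set $\Sigma$ has at most $C(d+1)^n$ elements of degree $\le d$.
\item Every $z\in R(d)$ is congruent modulo $\sum R_\rho G_i$ to a series $\sum_{v\in\Sigma}c_v(z)v$ with $|c_v(z)|\le e^{Cd-\rho\deg v}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $\eps_1$ with $G_i\in R_{\eps_1}$. Choose $m$ so large that $\kappa_m<\eps_1/2$ and that the characteristic variety of $\widehat R_m/\widehat I$ has dimension $\le n$, where $\widehat I=\sum\widehat R_mG_i$. Let $\overline I\subset\overline R$ be the reductions modulo $\pi$ of the unit balls of $\widehat I\subset\widehat R_m$. Filter $\overline R$ by the degree. The graded ring is commutative and finitely generated over $k$. Choose $\Sigma$ so that, for each $d$, its elements of degree $\le d$ form a basis of the image of $\overline R_{\le d}$ in $\overline R/\overline I$.

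{\it $1)$ Growth.} Take finitely many elements of $\overline I$ whose initial forms for the lexicographic order on $(|l|,|a|)$ generate the initial ideal. The quotient by this initial ideal has the same Krull dimension as the characteristic variety. For large $w$, these forms are also the initial forms of the same elements for the degree $|a|+w|l|$. So $\overline R/\overline I$ has growth $O(d^n)$ for that degree, and hence also for $\deg$.

{\it $2)$ Division.} Since the graded ring is noetherian, there are finitely many $\overline Q_j\in\overline I$, of degrees $d_j$, such that
\[
\overline I\cap\overline R_{\le d}=\sum_j\overline R_{\le d-d_j}\overline Q_j\qquad\text{for all }d.
\]
By density, $\overline Q_j$ has a lift $Q_j$ which is a combination of the $G_i$ with polynomial coefficients. In the basis of level $m$, the terms of $Q_j$ of degree $>d_j$ are divisible by $\pi$ and decay exponentially. For small $\rho\le\eps_1/2$, their sum therefore has norm $<1$ for $\|\ \|_{m,\rho}$.

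Consequently there is $\vartheta<1$ such that every monomial $u$ of level $m$ and degree $d$ can be written
\[
u=\sum_{v\in\Sigma,\ \deg v\le d}c_vv+\sum_jS_jQ_j+u',\qquad \|u'\|_{m,\rho}\le\vartheta\|u\|_{m,\rho}.
\]
Here $c_v\in\V$, and $S_j$ is a $\V$-combination of monomials of level $m$ and degree $\le d-d_j$. We iterate this in the completion for $\|\ \|_{m,\rho}$, which is contained in $R_\rho$. For $z\in R(d)$ we obtain an expansion with $|c_v(z)|e^{\rho\deg v}\le\|z\|_{m,\rho}\le e^{(\rho+\kappa_m)d}$.
\end{proof}

A linear form $\lambda$ on $R_\rho$ will be called \emph{admissible of norm $\le M$} if it vanishes on $\sum R_\rho G_i$ and satisfies $|\lambda(z)|\le M\|z\|_{\rho/2}$.

\begin{prop}\label{upper}
There is a constant $C_0$ with the following property. Let $d,b\ge1$ be integers and let $\Theta$ be a finite set. For $\gamma\in\Theta$ and $0\le c<b$, let $\lambda_{\gamma,c}$ be admissible of norm $\le e^d$, and let $z_{\gamma,c}\in R(d)$. If
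\[
\Big|\det\Big(\sum_c\lambda_{\gamma,c}(z_{\gamma',c})\Big)_{\gamma,\gamma'\in\Theta}\Big|\ge e^{-d\,\#\Theta},
\]
then $\#\Theta\le C_0\,b\,d^n$.
\end{prop}

\begin{proof}
The entries are $\sum_{c,v}\lambda_{\gamma,c}(v)\,c_v(z_{\gamma',c})$. By the Cauchy--Binet formula, the determinant is bounded by the maximum of
\[
\prod_{(c,v)}e^{(C+1)d-\rho\deg(v)/2}
\]
over all sets of $\#\Theta$ distinct pairs $(c,v)$. For one such set, the average of $\deg v$ is therefore at most $2(C+2)d/\rho$. At least half of its pairs satisfy $\deg v\le4(C+2)d/\rho$. We conclude by \ref{division}.1.
\end{proof}

The opposite estimate is a quantitative form of Bernstein's inequality. Its proof adapts Joseph's classical argument.

\begin{lemm}\label{lower}
Let $\lambda$ be a linear form on the polynomial operators of $A$ with $\lambda(1)=1$. For $d\ge1$ put $\nu(d)=\lceil(d/3n)^n\rceil$. There are $P_a,Q_a\in A(4d)$, for $1\le a\le\nu(d)$, such that $\lambda(P_aQ_{a'})=\delta_{aa'}$.
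\end{lemm}

\begin{proof}
{\it $1)$ Every coefficient of an operator $S\in A(d)$ is a sum of products $PSQ$ with $P,Q\in A(3d)$.} Put $\Delta_{i,j}(x^a\partial^{[l]})=\binom aix^{a-i}\partial^{[l-j]}$, with the value $0$ unless $j\le l$. This map is the composite of $S\mapsto\sum_{i'+i''=i}(-1)^{|i''|}\partial^{[i']}S\partial^{[i'']}$ with $|j|$ commutators with coordinates. The constant term of $S$ equals
\[
\sum_{i,j}(-1)^{|i|+|j|}x^i\Delta_{i,j}(S)\partial^{[j]},
\]
as one checks on monomials. The coefficient of $x^a\partial^{[l]}$ in $S$ is the constant term of $\Delta_{a,l}(S)$. Only the indices with $|a+i|+2|l+j|\le d$ contribute, so the factors $P$ and $Q$ which occur have degree $\le3d$.

{\it $2)$} Put the bilinear form $(P,Q)\mapsto\lambda(PQ)$ on $A(4d)$ in Smith normal form. Let $\nu$ be the number of diagonal entries of absolute value $\ge1$. After rescaling the corresponding vectors, it suffices to show that $\nu^2\ge\operatorname{rank}A(d)$, because this rank is at least $(d/3n)^{2n}$.

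Consider the induced form with values in $K/\pi\V$. The quotient of $A(4d)$ by its left kernel is generated by $\nu$ elements. Since $\V$ is principal, so is the image of $A(3d)$ in this quotient. Let $P'_1,\dots,P'_\nu\in A(3d)$ generate that image. Define $Q'_1,\dots,Q'_\nu$ in the same way using the right kernel.

Suppose that $\nu^2<\operatorname{rank}A(d)$. Then some $S\in A(d)$ with a unit coefficient satisfies all the equations $\lambda(P'_aSQ'_{a'})=0$. Hence $\lambda(PSQ)\in\pi\V$ for all $P,Q\in A(3d)$. This contradicts step $1)$ and the equality $\lambda(1)=1$.
\end{proof}

A first comparison of the two estimates allows us to reduce later arguments to simple modules.

\begin{coro}\label{length}
Holonomic $A$-modules and holonomic $B$-modules have finite length.
\end{coro}

\begin{proof}
We may assume that $N=R/I$. It suffices to bound the length $\ell$ of a chain $I=I_0\subsetneq\dots\subsetneq I_\ell$ with $I_i=I_{i-1}+Rv_i$. Choose $\delta$ such that all $v_i$ lie in $R_\delta$. Then choose $\eps\le\rho/2$ with $(8\ell+1)\eps<\delta$, and $m$ with $\kappa_m<\eps$.

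By \cite[4.3.12]{Be1}, the element $v_i$ does not lie in the left ideal of $\widehat R_m$ generated by the $G_j$ and $v_1,\dots,v_{i-1}$. So there is a bounded form $\lambda_i$ on $\widehat R_m$ which kills this closed ideal and satisfies $\lambda_i(v_i)=1$. Apply \ref{lower} to $P\mapsto\lambda_i(Pv_i)$ to obtain $P_{ia},Q_{ia}$. The matrix $\big(\lambda_i(P_{ia}Q_{i'a'}v_{i'})\big)$ is block triangular, with $\ell$ identity blocks on the diagonal. Its entries are $O(e^{8\eps d})$, so the entries of its inverse are $O(e^{8(\ell-1)\eps d})$.

Replace each $v_i$ by its truncation in degree $\le d$. The entries change by $O(e^{(9\eps-\delta)d})$. For large $d$ the determinant therefore still has absolute value $1$. We may scale the $v_i$ at the outset so that $\|v_i\|_0\le1$. Then \ref{upper}, applied with $5d$ and $b=1$, gives $\ell\,\nu(d)\le C_0(5d)^n$. Thus $\ell\le C_0(15n)^n$.
\end{proof}

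\subsection{Counting the exponents which have a peak}

In this section $N=B/I$ is simple and holonomic, and $\xi$ is the class of $1$. We keep the constants $\rho$ and $C_0$, and we put $\theta=\rho/4$.

\begin{vide}\label{profile}
Let $0<\eps\le\theta/(r+1)$. For a nonzero continuous form $\lambda$ on $N$ and for $s\in\Z_p$, define $h=h_{\lambda,s}:\Z\to\R\cup\{-\infty\}$ by
\[
h(j)=\max_\mu\Big(\log\big|\lambda\big(\tau_s(\mu)t^{-j}\xi\big)\big|-\eps\deg\mu\Big),
\]
where $\mu$ runs over the monomials of $A$. By the continuity of $\lambda$, the maximum is attained and $\limsup_{|j|\to\infty}h(j)/|j|\le0$. By \eqref{clear}, $h$ is not identically $-\infty$. We also have
\begin{equation}\label{shift}
h(j-1)\le h(j)+r\eps,\qquad h_{\lambda,s}(j+i)=h_{\lambda\circ t^{-i},\,s-i}(j).
\end{equation}
\end{vide}

\begin{defi}\label{peak}
Let $0<\sigma<\theta$ and $d\ge1$. An integer $j$ is a \emph{$(\sigma,d)$-peak} of $h$ if there is a $\theta$-Lipschitz function $\Psi:\R\to\R$ such that:
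\begin{enumerate}
\item the function $y\mapsto\Psi(y)-\sigma y$ is $\frac1d$-Lipschitz on $[j-d,j+d]$;
\item the function $h-\Psi$ attains its maximum over $\Z$ at $j$.
\end{enumerate}
A peak remains a peak when $d$ decreases. For $J\subset(0,\theta)$, let $Z(J,d)$ be the set of $s\in\Z_p$ such that $0$ is a $(\sigma,d)$-peak of $h_{\lambda,s}$ for some $\lambda$ and some $\sigma\in J$. This set depends on $\eps$. By \eqref{shift}, if $j$ is such a peak of $h_{\lambda,s}$, then $s-j\in Z(J,d)$.

Write $[d]=\{-d,\dots,d\}$. A subset of $\Z_p$ is \emph{$(q,d,m)$-thin} if it is covered by $q$ sets of the form $s+[d]+p^m\Z_p$.
\end{defi}

\begin{prop}\label{count}
Fix an integer $\ell>\max\{1,\,8C_0(3n(r+4))^n\}$. Let $0<\omega\le1$. Choose $\eps$ as in \ref{profile} and an integer $q\geq 1$ such that
\[
8\eps+\frac1q\le\frac{\omega}{4(\ell+1)}.
\]
Then the following holds for all large $d$. If $J_1<\dots<J_\ell$ are intervals of $(0,\theta)$, possibly reduced to points, at mutual distances $\ge\omega$, then one of the sets $Z(J_i,d)$ is $(q,d,\lfloor\sqrt d\rfloor)$-thin.
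\end{prop}

\begin{proof}
Suppose that none of them is. Put $m=\lfloor\sqrt d\rfloor$, $\Delta=\lfloor d/(\ell+1)\rfloor$ and $U=\lfloor d/q\rfloor\le\Delta$. For each $i$ we can choose $s_{i1},\dots,s_{iq}\in Z(J_i,d)$ whose pairwise differences lie outside $[d]+p^m\Z_p$.

{\it $1)$ Normalization.} Let $\lambda$ and $\sigma_{ig}\in J_i$ give the peak for $s=s_{ig}$, and let $\mu$ realize $h_{\lambda,s}(0)$. Put $\lambda_{ig}(v)=\lambda(\tau_s(\mu)v)/\lambda(\tau_s(\mu)\xi)$. Then $\lambda_{ig}(\xi)=1$. Since $\|\ \|_\eps$ is submultiplicative, every polynomial $P\in A$ satisfies
\begin{equation}\label{normalized}
\log\big|\lambda_{ig}\big(\tau_{s_{ig}}(P)t^{-j}\xi\big)\big|\le\log\|P\|_\eps+
\begin{cases}\sigma_{ig}j+1&\text{if }|j|\le d,\\ \theta|j|&\text{for all }j.\end{cases}
\end{equation}
Apply \ref{lower} to $P\mapsto\lambda_{ig}(\tau_{s_{ig}}(P)\xi)$ to obtain $P_{iga},Q_{iga}\in A(4d)$.

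Let $\Theta$ be the set of $\gamma=(i,g,u,a)$ with $1\le i\le\ell$, $1\le g\le q$, $0\le u<U$ and $1\le a\le\nu(d)$. Put
\[
j_\gamma=i\Delta+u\in[0,d],\quad s_\gamma=s_{ig}+j_\gamma,\quad\lambda_\gamma=\lambda_{ig}\circ t^{j_\gamma},\quad P_\gamma=P_{iga},\quad Q_\gamma=Q_{iga}.
\]
Then $\lambda_\gamma(\tau_{s_\gamma}(P)t^{-j}\xi)=\lambda_{ig}(\tau_{s_{ig}}(P)t^{-(j-j_\gamma)}\xi)$.

{\it $2)$ Interpolation.} With $b_{ig}=s_{ig}+i\Delta$, define
\[
L_\gamma(s)=\binom{s-b_{ig}}{u}\binom{b_{ig}+U-1-s}{U-1-u}\prod_{g'\ne g}\binom{s-b_{ig'}}{U}.
\]
This polynomial has degree $\le d$ and maps $\Z_p$ to $\Z_p$. It vanishes at $s_{\gamma'}$ when $i'=i$ and $(g',u')\ne(g,u)$. At $s_\gamma$ its first two factors equal $1$. Moreover
\[
\binom yU^{-1}=\sum_{c=0}^{U-1}\pm U\binom{U-1}{c}\frac1{y-c}.
\]
The choice of the $s_{ig}$ therefore gives $|L_\gamma(s_\gamma)|\ge|p|^{qm}$.

{\it $3)$ The determinant is large.} Put
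\[
z_\gamma(s)=L_\gamma(s)\,\tau_s(Q_\gamma)\,t^{-j_\gamma},\qquad
M_{\gamma\gamma'}=\lambda_\gamma\big(\tau_{s_\gamma}(P_\gamma)\,z_{\gamma'}(s_\gamma)\,\xi\big).
\]
If $i=i'$, then $M_{\gamma\gamma'}=\delta_{\gamma\gamma'}L_\gamma(s_\gamma)$.

Let $y_i$ be the midpoint of the gap between $J_i$ and $J_{i+1}$. Choose real numbers $\phi_i$ with $\phi_{i+1}-\phi_i=y_i\Delta$. For $i\ne i'$ and $\sigma\in J_i$ we have $\sigma(i'-i)\Delta\le\phi_{i'}-\phi_i-\omega\Delta/2$. So for $i\ne i'$, inequality \eqref{normalized} gives
\[
\log|M_{\gamma\gamma'}|\le8\eps d+\sigma_{ig}(i'-i)\Delta+U+1\le\phi_{i'}-\phi_i-\frac{\omega d}{4(\ell+1)}+2 .
\]
The $\phi_i$ cancel in each term of the determinant. Each off-diagonal entry thus contributes a factor exponentially small in $d$, whereas each diagonal entry is at least $|p|^{q\sqrt d}$. For large $d$ the identity permutation strictly dominates all the others. Hence $|\det M|\ge|p|^{qm\#\Theta}\ge e^{-d\#\Theta}$.

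{\it $4)$ Conclusion.} The polynomial $z_\gamma(s)$ has degree $\le3d$ and maps $\Z_p$ into $B((r+4)d)$. So $z_\gamma(s)=\sum_{c\le3d}\binom scz_{\gamma,c}$ with $z_{\gamma,c}\in B((r+4)d)$. Thus $M_{\gamma\gamma'}=\sum_c\lambda_{\gamma,c}(z_{\gamma',c})$, where
\[
\lambda_{\gamma,c}(z)=\binom{s_\gamma}{c}\lambda_\gamma\big(\tau_{s_\gamma}(P_\gamma)z\xi\big).
\]
By \eqref{clear}, a monomial $\mu$ of $B$ of degree $d'$ equals $\tau_{s_\gamma}(P)t^{-d'}$ for some $P\in A((r+1)d')$. The second bound in \eqref{normalized} gives
\[
\log|\lambda_{\gamma,c}(\mu)|\le4\eps d+(r+1)\eps d'+\theta(d'+d)\le5d+\rho d'/2 .
\]
So $\lambda_{\gamma,c}$ is admissible of norm $\le e^{(r+4)d}$. By \ref{upper},
\[
\ell\,qU\,\nu(d)=\#\Theta\le C_0\cdot4d\cdot((r+4)d)^n .
\]
Since $qU\ge d/2$ for large $d$, this contradicts the choice of $\ell$.
\end{proof}

The interval supplied by \ref{count} may change with $d$. We need one slope which works at all scales. The next lemma transports a peak from one slope to another.

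\begin{lemm}\label{barrier}
Let $d\ge10$ and $a\ge d^2$ be integers, and put $b=d^2a$. Let $J\subset(0,\theta)$ be an interval containing $\sigma^*$ and $\sigma\pm1/d$. Suppose that $0$ is a $(\sigma,b)$-peak of $h$. Suppose also that no $j$ with $a<|j|\le b$ is a $(\sigma',d)$-peak with $\sigma'\in J$. Then $h$ has a $(\sigma^*,a)$-peak in $[a]$.
\end{lemm}

\begin{proof}
Let $\Psi_0$ be the function which gives the peak at $0$. Adding constants, we may assume that $h\le\Psi_0$ and $h(0)=\Psi_0(0)=0$. Define $\Psi$ by $\Psi(0)=0$ and by its derivative on $[0,\infty)$:
\[
\Psi'=\sigma^*\text{ on }[0,2a],\qquad\Psi'=\sigma+1/d\text{ on }[3a,b],\qquad\Psi'=\theta\text{ on }(b,\infty),
\]
with linear interpolation on $[2a,3a]$. Define $\Psi'$ on $(-\infty,0]$ in the same way, with the values $\sigma^*$, $\sigma-1/d$ and $-\theta$.

For $b-d\le|y|\le b$ we have
\[
\Psi(y)-\sigma y\ge\frac{b-d-3a}{d}-3a>1\ge\Psi_0(y)-\sigma y .
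\]
Since $\Psi_0$ is $\theta$-Lipschitz, it follows that $\Psi(y)>\Psi_0(y)$ for all $|y|\ge b-d$. So $h-\Psi$ attains its maximum at some $j$ with $|j|<b-d$. On $[j-d,j+d]$, the derivative $\Psi'$ differs from $\Psi'(j)\in J$ by at most $d/a\le1/d$. Hence $j$ is a $(\Psi'(j),d)$-peak, and so $|j|\le a$. Finally, $\Psi$ has constant slope $\sigma^*$ on $[j-a,j+a]$.
\end{proof}

\begin{prop}\label{multi}
Let $0<\eta<\theta$. There are $\sigma\in(0,\eta)$, $\eps\in(0,\eta/(r+1)]$ and a set $\Xi_\eta\subset\Z_p$ of Hausdorff dimension zero with the following property. If $s\notin\Xi_\eta$, then for all large $d$ none of the functions $h_{\lambda,s}$ has a $(\sigma,d)$-peak in $[d]$.
\end{prop}

\begin{proof}
{\it $0)$ Parameters.} Cut $[0,\eta]$ into $2\ell+1$ intervals of equal length $\eta'$, and keep the second, the fourth, and so on. Put $\omega=\eta'/2\ell$. Choose $q$ and $\eps\le\eta/(r+1)$ as in \ref{count}. Define $d_{i+1}=d_i^{4q+4}$. We take $d_0\ge10$ so large that \ref{count} applies to all $d\ge d_0$, that $\sum1/d_i<\eta'/4$, and that $p^{d_{i-1}}>3d_{i+1}$ for all $i\ge1$.

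By \ref{count}, one of the $\ell$ intervals, say $J^{(1)}$, is such that $Z(J^{(1)},d_1)$ is $(q,2d_1,d_0)$-thin. Obtain $J^{(i+1)}$ from $J^{(i)}$ by removing a segment of length $1/d_i$ at each end. All these intervals contain the middle half of $J^{(1)}$.

{\it $1)$ The set $Z(J^{(i)},d_i)$ is $(q,2d_i,d_{i-1})$-thin for every $i\geq 1$.} Assume this for $i$, and write $d=d_i$. The middle half of $J^{(1)}$ contains $\ell$ points at mutual distances $\ge\omega$. By \ref{count}, one of them, $\sigma^*$, is such that $Z(\{\sigma^*\},d^2)$ is $(q,d^2,d)$-thin.

Let $s\in Z(J^{(i+1)},d_{i+1})$, and let $h=h_{\lambda,s}$ have the corresponding peak at $0$. If $j\in[d_{i+1}]$ is a $(\sigma',d)$-peak of $h$ with $\sigma'\in J^{(i)}$, then $s-j\in Z(J^{(i)},d)$. Since $p^{d_{i-1}}>3d_{i+1}$, these integers $j$ fall into $q$ groups, each of diameter $\le4d$. Each group meets at most two of the $2q+1$ sets
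\[
\{j\,:\,d^{2c}<|j|\le d^{2c+2}\},\qquad 1\le c\le2q+1.
\]
So one of these sets contains no such peak. Lemma \ref{barrier}, with $a=d^{2c}$, gives a $(\sigma^*,d^2)$-peak of $h$ in $[d_{i+1}]$. Thus
\[
Z(J^{(i+1)},d_{i+1})\subset Z(\{\sigma^*\},d^2)+[d_{i+1}],
\]
and this set is $(q,2d_{i+1},d_i)$-thin.

{\it $2)$ Conclusion.} Let $\sigma$ be the centre of $J^{(1)}$. The set $Z(\{\sigma\},d_i)+[d_{i+1}]$ is covered by $7qd_{i+1}$ classes modulo $p^{d_{i-1}}$, and $d_{i+1}$ is a fixed power of $d_{i-1}$. The set $\Xi_\eta$ of points which lie in infinitely many of these sets therefore has Hausdorff dimension zero. If $d_i\le d<d_{i+1}$ and $h_{\lambda,s}$ has a $(\sigma,d)$-peak in $[d]$, then $s$ lies in the $i$-th set.
\end{proof}

\subsection{The functional equation}

\begin{theo}\label{BS}
Let $N=B\xi$ be a simple holonomic $B$-module. Consider the following condition on $\alpha\in\Z_p^r$.
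\begin{quote}
$(BS)$\quad For every $\eta>0$ there is $\eps>0$ such that, for all large $j$, some $P_j\in A$ satisfies
\[
t^{-j}\xi=\tau_\alpha(P_j)\,t^j\xi,\qquad\|P_j\|_\eps\le e^{\eta j}.
\]
\end{quote}
The set where $(BS)$ fails is a Borel set. It meets every line $\beta+\Z_p(1,\dots,1)$ in a set of Hausdorff dimension zero. In particular it has measure zero.
\end{theo}

\begin{proof}
{\it $1)$ Dual form.} For given $\eta,\eps,j$, the operator $P_j$ exists if and only if every continuous form $\lambda$ on $N$ satisfies
\begin{equation}\label{dual}
|\lambda(t^{-j}\xi)|\le e^{\eta j}\max_\mu\big|\lambda\big(\tau_\alpha(\mu)t^j\xi\big)\big|e^{-\eps\deg\mu},
\end{equation}
where $\mu$ runs over the monomials of $A$. Necessity is clear.

For sufficiency, consider the Banach space of families $(y_\mu)$ with $|y_\mu|e^{-\eps\deg\mu}\to0$. Its dual is $A_\eps$. By \eqref{dual}, the rule $\big(\lambda(\tau_\alpha(\mu)t^j\xi)\big)_\mu\mapsto\lambda(t^{-j}\xi)$ defines a form of norm $\le e^{\eta j}$ on a subspace. By Hahn--Banach it is given by some $P_j\in A_\eps$ of norm $\le e^{\eta j}$. Then \ref{sep}.1 gives the equation.

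Condition \eqref{dual} is closed in $\alpha$, and it becomes weaker as $\eps$ decreases. Hence $(BS)$ defines a Borel set.

{\it $2)$ Lines.} Replacing $N$ by $Nx^\beta$, we may assume that $\alpha=(s,\dots,s)$. Suppose that $s$ lies outside all the sets $\Xi_\eta$ with $\eta\in(0,\theta)$ rational. Fix such an $\eta$, and take $\sigma$ and $\eps$ from \ref{multi}. Let $j$ be large and let $h=h_{\lambda,s}$.

Let $\Psi$ be the continuous function which equals $\sigma y$ for $y\ge-2j$ and has slope $-\theta$ for $y\le-2j$. By \ref{profile}, $h-\Psi$ attains its maximum at some $j_1$. If $j_1\ge-j$, then $j_1$ is a $(\sigma,d)$-peak in $[d]$ with $d=j_1+2j\ge j$. This is excluded once $j$ exceeds a bound independent of $\lambda$. So $j_1<-j$, and \eqref{shift} gives
\[
h(j)-\sigma j\le h(j_1)-\Psi(j_1)\le h(-j)+r\eps(-j-j_1)-\Psi(j_1)\le h(-j)+(r\eps+2\sigma)j .
\]
Thus $h(j)\le h(-j)+4\eta j$. This implies \eqref{dual} with $4\eta$ in place of $\eta$. The last assertion follows from Fubini's theorem.
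\end{proof}

\section{Stability of holonomicity}

\subsection{From the functional equation to coherence}

We keep the notation of \ref{rings}. We say that a simple holonomic $B$-module \emph{satisfies $(BS)$} if it has a generator for which $(BS)$ holds with $\alpha=0$. We first treat global sections, and then sheaves.

\begin{prop}\label{global}
Let $N$ be a simple holonomic $B$-module which satisfies $(BS)$. Then $N$ is a simple holonomic $A$-module, and $B\otimes_AN\to N$ is an isomorphism.
\end{prop}

\begin{proof}
Write $N=B\xi=B/I$, where $I$ has finitely many generators $G_i$.

{\it $1)$ For every $\delta>0$ there are $\eps,C>0$ such that every $z\in B_\delta$ satisfies $z\xi=\widetilde z\xi$ for some $\widetilde z\in A$ with $\|\widetilde z\|_\eps\le C\|z\|_\delta$.} Apply $(BS)$ with $\eta=\delta/4$; say that it holds for $j\ge j_0$. Decrease $\eps$ so that $(2r+1)\eps\le\delta/4$. For a monomial $\mu$ of $B$, put $j=\max(\deg\mu,j_0)$ and $\widetilde\mu=(\mu t^j)P_jt^j$. Then
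\[
\widetilde\mu\in A,\qquad\widetilde\mu\xi=\mu\xi,\qquad\|\widetilde\mu\|_\eps\le Ce^{\delta\deg(\mu)/2}.
\]
For $z=\sum c_\mu\mu$, put $\widetilde z=\sum c_\mu\widetilde\mu$. The equality $z\xi=\widetilde z\xi$ follows from \ref{sep}.1. In particular $N=A\xi$.

In the next two steps we split an operator $b\in B_{\delta_1}$ according to the degree, as $b=b_{\le j}+b_{>j}$. With $\delta=\delta_1/(2r+2)$ we have
\begin{equation}\label{tail}
t^jb_{\le j}\in A,\qquad\|t^jb_{>j}\|_\delta\le\|b\|_{\delta_1}e^{-\delta_1j/2}.
\end{equation}

{\it $2)$ The $A$-module $N$ is simple.} Let $v=a\xi\ne0$, and write $\xi=bv$ with $a,b\in B_{\delta_1}$. Put $z_j=t^jb_{>j}a$. Apply $(BS)$ with $\eta<\delta_1/2$. Then
\[
\xi=t^jP_jt^j\xi=t^jP_j\,t^jb_{\le j}\,v+t^jP_j\widetilde z_j\,\xi .
\]
By \eqref{tail} and step $1)$, we have $\|t^jP_j\widetilde z_j\|_0<1$ for large $j$. Hence $\xi\in Av$.

{\it $3)$ There is a finitely generated left ideal $I_0\subset I\cap A$ of $A$ with $BI_0=I$.} Put $z_{ij}=t^j(G_i)_{>j}$. The elements $z_{ij}-\widetilde z_{ij}$ lie in $I$, and they tend to $0$ in some $B_\eps$ as $j\to\infty$. By \ref{sep}.2, for large $j$ we can write $z_{ij}-\widetilde z_{ij}=\sum_{i'}S_{ii'}G_{i'}$ with $\|S\|_0<1$. The elements
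\[
t^j(G_i)_{\le j}+\widetilde z_{ij}=t^jG_i-\sum_{i'}S_{ii'}G_{i'}
\]
belong to $I\cap A$. They generate $I$ over $B$, because the matrix $t^j(1-t^{-j}S)$ is invertible. It follows that $B\otimes_AN=B/B(I\cap A)=N$.

{\it $4)$ Conclusion.} The coherent $A$-module $N_0=A/I_0$ satisfies $B\otimes_AN_0=N$, so its sheaf is holonomic outside $T$. The map $N_0^{**}\to N_0$ therefore becomes an isomorphism over $B$. Its composite with $N_0\to N$ is nonzero, hence surjective by step $2)$. The $A$-module $N_0^{**}$ is holonomic, so it is noetherian by \ref{length}. Its quotient $N$ is thus coherent and holonomic.
\end{proof}

\begin{defi}\label{clean}
Let $\X$ be a smooth formal $\V$-scheme, $T$ a divisor of $X$, and $\U$ an open subset of $\X$. A coherent $\D^\dag_\U(\hdag T\cap U)_\Q$-module $\E$ is \emph{clean on $\U$} if it is a holonomic $\D^\dag_{\U,\Q}$-module and the canonical map
\[
\DD(\E)\to\DD(\E)(\hdag T)\cong\DD_T(\E)
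\]
is an isomorphism on $\U$. This property is local and stable under extensions. It is the analogue of the equality $j_!=j_*$.
\end{defi}

\begin{prop}\label{sheaf}
Let $N$ be a simple holonomic $B$-module such that $N$ and its dual $N^*$ both satisfy $(BS)$. Then the sheaf $\E$ associated with $N$ is clean on $\widehat\A^n_\V$.
\end{prop}

\begin{proof}
By \ref{global}, the $A$-module $N$ defines a simple holonomic $\D^\dag(\hdag H)_\Q$-module $\NN$, and $\NN(\hdag T)=\E$. Its dual $\NN^*$ is simple, and $\NN^*(\hdag T)=\DD_T(\E)$. The map $\Gamma(\NN^*)\to N^*$ is a nonzero map of simple $A$-modules, so it is an isomorphism. The situation is therefore symmetric in $N$ and $N^*$. It suffices to prove that $\NN\to\E$ is an isomorphism on $\widehat\A^n_\V$.

{\it $1)$ Surjectivity.} Locally, on an affine open set $\U$, a section of $\E$ has the form $(\sum c_\mu\mu)\xi$. Here $\mu$ runs over the monomials $t^{-j}\partial^{[l]}$, and $c_\mu\in\Gamma(\U,\OO_\Q)$ has norm $O(e^{-2\delta\deg\mu})$ for some $\delta>0$. By step $1)$ of \ref{global} and by \ref{sep}.2, we can write $\mu=\widetilde\mu+\sum_iS_{\mu i}G_i$, where $\widetilde\mu\in A$ and $S_{\mu i}\in B$ have norm $O(e^{\delta\deg\mu})$ for one fixed $\|\ \|_\eps$. At a sufficiently high level, the series $\sum c_\mu\widetilde\mu$ and $\sum c_\mu S_{\mu i}$ converge to sections of $\D^\dag_\Q$ and of $\D^\dag(\hdag T)_\Q$ respectively. So our section equals $(\sum c_\mu\widetilde\mu)\xi$.

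{\it $2)$ Injectivity.} A section of the kernel over an affine open set $\U$ generates a coherent submodule $\mathcal K$ of $\NN|\U$ which vanishes outside $T$. Its dual $\mathcal K^*$ is a quotient of $\NN^*|\U$. Let $y\in\Gamma(\U,\mathcal K^*)$ be the image of a generator of $N^*$ satisfying $(BS)$.

For large $m$, the module $\mathcal K^*$ has a coherent model over $\widehat\D^{(m)}_\Q$ which is generated by a lift of $y$ and vanishes outside $T$. Let $\mathcal L$ be the $\widehat\D^{(m)}$-lattice generated by this lift. The quasi-coherent sheaf $\mathcal L/\pi\mathcal L$ is supported on $T$, so its generator is killed by some power $t^c$. We may take $c$ divisible by $p^{m+1}$, so that $t^c$ is central modulo $\pi$. Then $t^c\mathcal L\subset\pi\mathcal L$. Hence $t^{ci}y=\pi^iS_iy$ with $S_i\in\Gamma(\U,\widehat\D^{(m)})$. For $j=ci$ large, $(BS)$ gives
\[
y=t^jP_jt^jy=\pi^i\,t^jP_jS_i\,y .
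\]
Take $\eta$ with $e^{c\eta}|\pi|<1$. At a sufficiently high level, the operator $\pi^it^jP_jS_i$ then has norm $<1$. So $y=0$, and therefore $\mathcal K=0$.
\end{proof}

\subsection{Berthelot's conjecture for almost all Kummer twists over smooth projective formal schemes}

If $f_1,\dots,f_r$ are functions which are invertible outside $T$, we write $f^\alpha$ for the inverse image of the Kummer isocrystal $x^\alpha$, and $\E f^\alpha$ for its tensor product with $\E$.

\begin{theo}\label{main}
Let $\X$ be a smooth projective formal $\V$-scheme and $T$ a divisor of $X$. Let $\E$ be a coherent $\D^\dag_\X(\hdag T)_\Q$-module which is holonomic outside $T$. Let $\U$ be an open subset of $\X$, and let $f_1,\dots,f_r\in\Gamma(U,\OO_X)$ be such that $T\cap U=V(f_1\cdots f_r)$ as sets.

Then for almost all $\alpha\in\Z_p^r$, the module $(\E|\U)f^\alpha$ is a holonomic $\D^\dag_{\U,\Q}$-module, and it is clean on $\U$. If $r=1$, the exceptional set has Hausdorff dimension zero.
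\end{theo}

\begin{proof}
{\it $1)$ The situation of \ref{rings}, with $\U=\widehat\A^n_\V$ and $f_i=x_i$.} By \ref{length} and the stability of cleanness under extensions, we may assume that $N=\Gamma(\E)$ is simple. The dual of $Nx^\alpha$ is $N^*x^{-\alpha}$. By \ref{BS}, both modules satisfy $(BS)$ outside a set of the stated size. We conclude by \ref{sheaf}.

{\it $2)$ The general case.} We may assume that $X$ is connected. Since $U$ is quasi-compact, the assertion is local on $U$. So we may assume that $U=X\setminus V(u_0)$, where $u_0$ is a section of the reduction of an ample line bundle $\mathcal M$ on $\X$.

For large $c$, the sections $u_0^c,f_1u_0^c,\dots,f_ru_0^c$ extend to $X$ and lift to sections of $\mathcal M^{\otimes c}$. They can be completed to a system which defines a closed immersion $\iota:\X\hookrightarrow\widehat\PP^n_\V$. Put $T'=H\cup V(x_1\cdots x_r)$. Then $\iota^{-1}(T')=T\cup V(u_0)$, and $\E'=\iota_+\big(\E(\hdag\iota^{-1}T')\big)$ is a holonomic $\D^\dag(\hdag T')_\Q$-module. By the projection formula,
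\[
(\E'x^\alpha)|\widehat\A^n_\V\cong\iota_+\big((\E|\U)f^\alpha\big).
\]
The functors $\iota_+$ and $\iota^!$ commute with forgetting the overconvergent singularities. The Berthelot--Kashiwara theorem therefore shows that $(\E|\U)f^\alpha$ is $\D^\dag_{\U,\Q}$-coherent as soon as $\E'x^\alpha$ is $\D^\dag_\Q$-coherent on $\widehat\A^n_\V$. On coherent modules, $\iota_+$ is exact and fully faithful, and it commutes with duality \cite{Vi2} and with localization. So cleanness of $\E'x^\alpha$ implies cleanness of $(\E|\U)f^\alpha$, and step $1)$ applies.
\end{proof}

\begin{coro}\label{toric}
Let $\X$ be smooth and projective, and let $\varphi:X\to\PP^r_k$ be a morphism. Suppose that $T=\varphi^{-1}(\PP^r_k\setminus\mathbb G_m^r)$ is a divisor. Let $f_1,\dots,f_r$ be the inverse images of the coordinates of the torus. If $\E$ is a holonomic $\D^\dag_\X(\hdag T)_\Q$-module, then $\E f^\alpha$ is clean on $\X$ for almost all $\alpha\in\Z_p^r$.
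\end{coro}

\begin{proof}
Let $u_0,\dots,u_r$ be the homogeneous coordinates, and put $\alpha_0=-\sum_{i\ge1}\alpha_i$. Over the chart $u_c\ne0$ we have $f^\alpha=\prod_{i\ne c}(u_i/u_c)^{\alpha_i}$. The map $\alpha\mapsto(\alpha_i)_{i\ne c}$ preserves Haar measure, so \ref{main} applies over each chart.
\end{proof}

\begin{rema}\label{sharp}
For $n=r=1$ and the trivial isocrystal we have $\partial^{[2j]}x^{\alpha+j}=\binom{\alpha+j}{2j}x^{\alpha-j}$. The integers and the Liouville numbers are exceptional here. So the exceptional set in \ref{main} is uncountable in general, and even comeagre. In particular, measure cannot be replaced by Baire category.

Our proof bounds the exceptional set but does not identify it. It says nothing about a prescribed exponent such as $\alpha=0$, so it does not contain the theorem of \cite{Ca-stab}. As in that paper, projectivity is used to pass to global sections.
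\end{rema}

\subsection{Finiteness and overholonomicity of almost all twists of an overconvergent isocrystal}

We keep the hypotheses of \ref{toric}, with $X$ of pure dimension $n$, and we put $Y=X\setminus T$. The basic example is $Y=\mathbb G_m^n$. Let $E$ be any overconvergent isocrystal on $Y$, and let $\E$ be the associated $\D^\dag_\X(\hdag T)_\Q$-module.

\begin{theo}\label{finite}
For almost all $\alpha\in\Z_p^r$, the following hold.
\begin{enumerate}
\item The spaces $H^i_{\mathrm{rig}}(Y,Ef^\alpha)$ are finite-dimensional, and $H^i_{\mathrm{rig}}(Y,Ef^\alpha)^\vee\cong H^{2n-i}_{\mathrm{rig}}(Y,E^\vee f^{-\alpha})$.
\item If $Y$ is affine, then $H^i_{\mathrm{rig}}(Y,Ef^\alpha)=0$ for $i\ne n$.
\end{enumerate}
The same conclusions hold for every overconvergent isocrystal on a variety $Y$ equipped with a finite \'etale morphism $f:Y\to\mathbb G_m^n$. Such open sets $Y$ form a basis of the topology of any smooth $k$-variety of pure dimension $n\ge1$.
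\end{theo}

\begin{proof}
Let $a$ be the structural morphism of $\X$. Then $\R\Gamma_{\mathrm{rig}}(Y,Ef^\alpha)\cong a_+(\E f^\alpha)[-n]$, because both sides are computed by the de Rham complex on $\X$. Since $a$ is proper, $a_+$ preserves $\D^\dag_\Q$-coherence \cite[4.3]{Be2} and commutes with duality \cite{Vi2}. So the first assertion follows from \ref{toric}.

If $Y$ is affine, its rigid cohomology is the cohomology of the Monsky--Washnitzer complex, which vanishes in degrees $>n$. Duality gives the vanishing in degrees $<n$.

For $f$ finite \'etale, we apply these results to the overconvergent isocrystal $f_*E$ on the torus, using $f_*(Ef^\alpha)=(f_*E)x^\alpha$. Finally, by \cite{Ke1} every closed point of a smooth variety has a neighbourhood which is finite and \'etale over $\A^n_k$. After a translation, the image of the point lies in $\mathbb G_m^n$, and we take the preimage of the torus.
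\end{proof}

\begin{vide}
We recall the definition of \cite{Ca-surhol}. A complex $\F$ on $\X$ is $0$-overholonomic if $(\hdag S)u^!\F$ is $\D^\dag_\Q$-coherent for every smooth morphism $u:\mathfrak Q\to\X$ and every divisor $S$ of $Q$, possibly empty. It is $j$-overholonomic if $\F$ and all the complexes $\DD(\hdag S)u^!\F$ are $(j-1)$-overholonomic. It is \emph{overholonomic} if it is $j$-overholonomic for all $j$. Each of these properties is local and is preserved by extraordinary inverse images.
\end{vide}

\begin{theo}\label{surhol}
Suppose that $k$ is finite. Then $\E f^\alpha$ is overholonomic for almost all $\alpha\in\Z_p^r$.
\end{theo}

\begin{proof}
{\it $1)$ A countable family of tests.} Consider pairs $(\X',\G)$, where $\X'$ is the product of $\X$ with finitely many projective spaces and $\G$ is a complex on $\X'$. Let $\mathfrak C$ be the family generated from $(\X,\OO_{\X,\Q})$ by three operations:
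\begin{itemize}
\item the duality $\DD$;
\item the functor $\R\underline\Gamma^\dag_Z$, for $Z$ locally closed in $X'$;
\item the functor $\mathrm{pr}^!$, for a projection $\mathrm{pr}:\X'\times\widehat\PP^c_\V\to\X'$.
\end{itemize}
Since $k$ is finite, $\mathfrak C$ is countable. Its members are overholonomic and have holonomic cohomology, by \cite{Ca-surhol}.

Let $T'$ be the preimage of $T$ in $X'$. For an overconvergent isocrystal $\F$ on $Y$, with inverse image $\F'$ on $X'\setminus T'$, put
\[
\Phi(\F,\G)=\F'\otimes_{\OO_{\X'}(\hdag T')_\Q}\G(\hdag T').
\]
Its cohomology sheaves are holonomic $\D^\dag_{\X'}(\hdag T')_\Q$-modules. Apply \ref{toric} to the cohomology sheaves of all the complexes $\Phi(\E,\G)$ and $\Phi(\E^\vee,\G)$, with exponents $\alpha$ and $-\alpha$ respectively. For $\alpha$ outside a single null set we obtain the following. For every $(\X',\G)\in\mathfrak C$ and every $\F\in\{\E f^\alpha,\E^\vee f^{-\alpha}\}$, the complex $\Phi(\F,\G)$ is $\D^\dag_{\X',\Q}$-coherent, and
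\begin{equation}\label{Phi}
\DD\,\Phi(\F,\G)\cong\DD_{T'}\Phi(\F,\G)\cong\Phi(\F^\vee,\DD\G).
\end{equation}

{\it $2)$ Induction.} Fix such an $\alpha$. We prove by induction on $j$ that all these complexes $\Phi(\F,\G)$ are $j$-overholonomic. We use the coherence criterion of \cite[Chapter 3]{Ca-sys}: a coherent inductive system with singularities along $T'$, whose limit is $\D^\dag_\Q$-coherent, is also coherent as a system without singularities. So the cohomological operations on $\Phi(\F,\G)$ may be computed from its expression as a tensor product.

Let $u:\mathfrak Q\to\X'$ be smooth with $\mathfrak Q$ affine, and let $S$ be a divisor of $Q$. Factor $u$ through a closed immersion $\iota:\mathfrak Q\hookrightarrow\X'\times\widehat\A^c_\V$. The complex $\G'=\R\underline\Gamma^\dag_{Q\setminus S}\,\mathrm{pr}^!\G$ on $\X'\times\widehat\PP^c_\V$ belongs to $\mathfrak C$. Inverse images and local cohomology commute with tensor products, so
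\[
(\hdag S)u^!\Phi(\F,\G)\cong\iota^!\Phi(\F,\G').
\]
On $\X'\times\widehat\A^c_\V$, the coherent complex $\Phi(\F,\G')$ is supported on $Q$. By the Berthelot--Kashiwara theorem, the right-hand side is coherent. This is the case $j=0$. By relative duality and \eqref{Phi}, its dual is $\iota^!\Phi(\F^\vee,\DD\G')$, which is $(j-1)$-overholonomic by the induction hypothesis. This completes the induction. The theorem is the case $\G=\OO_{\X,\Q}$.
\end{proof}

\begin{rema}
By the stability theorems of \cite{Ca-surhol}, everything obtained from such a module $\E f^\alpha$ by duality, local cohomology, inverse images and proper direct images is again overholonomic. No further twist is needed. Tensor products cannot be added to this list in general. Indeed, the twist cancels in $Ef^\alpha\otimes(Ef^\alpha)^\vee$, and this isocrystal may contain Berthelot's example as a direct factor.
\end{rema}

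\end{document}
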